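\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\NN{\mathbb{N}}
\def\C{\mathcal{C}}\def\G{\mathcal{G}}\def\A{\mathcal{A}}\def\B{\mathcal{B}}

\title{Greedy lattice paths and first passage percolation\\ with signed and infinite passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:}
The vertices of $\ZZ^d$, $d\geq2$, receive i.i.d.\ times in $]-\infty,+\infty]$, which are finite with probability larger than $p_c(d)$. We show that the least time of a self-avoiding path of $n$ steps is a.s.\ equal to $\kappa n+o(n)$ for a constant $\kappa$. The negative part of the times satisfies Martin's integral condition, and the positive part is arbitrary. After a change of sign, this is the law of large numbers for greedy lattice paths with arbitrary negative tails, which was left open by Dembo, Gandolfi and Kesten and conjectured by Chang and Zheng. We also find the exact condition for convergence in $L^1$. For times bounded from below, we prove a shape theorem whenever $\kappa>0$.

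\section{Introduction}

\subsection{First definitions and main results}

Let $d\geq2$ and let $(t(v),v\in\ZZ^d)$ be i.i.d.\ copies of a variable $t$ with values in $]-\infty,+\infty]$. In this article a \emph{path} is always a self-avoiding nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$. Its length is $|\gamma|=n$ and its time is
$$T(\gamma)=t(\gamma_1)+\dots+t(\gamma_n).$$
The first vertex is not charged, so that $T$ is additive under concatenation. We study
$$G_n(x)=\min\{T(\gamma)\,:\,\gamma_0=x,\ |\gamma|=n\}.$$
Let $p_c(d)$ be the threshold of site percolation. Our hypotheses are
$$\text{(H1)}\quad\PP[t<+\infty]>p_c(d),\qquad\qquad\text{(H2)}\quad\int_0^\infty\PP[t<-u]^{1/d}\,du<\infty .$$
Under (H1), the vertices with finite time have a unique infinite cluster $\C_\infty$.

\begin{thm}[Law of large numbers]\label{thmLLN}
Suppose (H1) and (H2). There exists a constant $\kappa\in\RR$ such that, a.s.,
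$$\forall x\in\C_\infty,\qquad\lim_{n\to\infty}\frac{G_n(x)}n=\kappa .$$
\end{thm}

\begin{thm}[Convergence in mean]\label{thmL1}
Suppose that $t$ is a.s.\ finite and satisfies (H2). Let $t_1,\dots,t_{2d}$ be independent copies of $t$. Then
$$\lim_{n\to\infty}\EE\left|\frac{G_n(0)}n-\kappa\right|=0\iff\EE[\min(t_1^+,\dots,t_{2d}^+)]<\infty .$$
\end{thm}

\begin{rem}
Put $X_v=-t(v)$. The largest weight of a path with $n$ vertices starting at $0$ is $M_n=X_0-G_{n-1}(0)$. Chang and Zheng \cite{CZ} make two conjectures on $M_n$, for real weights such that $\EE[(X_0^+)^d(\log^+X_0^+)^{d+a}]<\infty$ for some $a>0$. This condition implies (H2). Their Conjecture~1 is the a.s.\ convergence of $M_n/n$, and it follows from Theorem~\ref{thmLLN}. Their Conjecture~2 is the convergence in $L^1$ when $\int_0^\infty\PP[X_0<-u]^{2d}du<\infty$. As stated, it fails if $\EE[X_0^-]=\infty$, because every path collects $X_0$. Theorem~\ref{thmL1} shows that it holds for $M_n-X_0$, and that their condition is necessary.
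\end{rem}

\begin{thm}[Lower large deviations]\label{thmLD}
Suppose (H1) and that $t$ is bounded from below. For every $\eps>0$ there exist $c,C>0$ such that $\PP[G_n(0)\leq(\kappa-\eps)n]\leq Ce^{-cn}$ for all $n$.
\end{thm}

The sign of $\kappa$ governs first passage percolation with signed times. Let $T(x,y)$ be the infimum of the times of the paths from $x$ to $y$. If $\kappa<0$, then $T(x,\cdot)$ is unbounded from below for $x\in\C_\infty$. To describe the case $\kappa>0$, fix $M>0$ such that $\PP[t\leq M]>p_c(d)$. Call a vertex \emph{open} if its time is at most $M$, and let $\C$ be the infinite open cluster. Following Cerf and Th\'eret \cite{CT}, we attach to $x\in\ZZ^d$ its \emph{anchor} $\tilde x$, a point of $\C$ closest to $x$ for $\|\cdot\|_1$, ties being broken lexicographically.

\begin{thm}[Shape theorem]\label{thmshape}
Suppose (H1), that $t$ is bounded from below, and that $\kappa>0$. There exists a norm $\mu\geq\kappa\|\cdot\|_1$ on $\RR^d$, with unit ball $\B$, such that the following holds.
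\begin{itemize}
\item[(i)] A.s., $T(\tilde0,\tilde x)=\mu(x)+o(\|x\|_1)$ as $\|x\|_1\to\infty$.
\item[(ii)] A.s.\ on $\{0\in\C_\infty\}$, the measure $u^{-d}\sum_{x:T(0,x)\leq u}\delta_{x/u}$ converges weakly, as $u\to\infty$, to $\PP[0\in\C_\infty]$ times the Lebesgue measure on $\B$.
\end{itemize}
\end{thm}

We do not determine the behaviour of $T(x,y)$ in the boundary case $\kappa=0$.

\subsection{State of the art on greedy paths}

Greedy lattice animals and paths with non-negative weights were introduced by Cox, Gandolfi, Griffin and Kesten \cite{CGGK}. Gandolfi and Kesten \cite{GK} proved the law of large numbers, and Martin \cite{Martin} weakened their moment assumption to (H2). Verg\`es \cite{Verges} treated ergodic environments, and Baslingker, Spivak and Vir\'ag \cite{BSV} recently obtained a sharp condition for linear growth. In our convention, all these works concern non-positive times.

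Dembo, Gandolfi and Kesten \cite{DGK} allowed weights of both signs. For animals they proved the law of large numbers whatever the negative tail, and Hammond \cite{Hammond} continued their study. They pointed out that their argument does not apply to paths. The difficulty is self-avoidance. An animal remains an animal when a detour around a costly vertex is added to it. A detour added to a path may meet the path again much later, and erasing the resulting loop may destroy a macroscopic part of it.

The closest earlier result is due to Chang and Zheng \cite{CZ}. They truncate the times and make the path pay for the costly vertices that it visits. This gives convergence in $L^1$ when $\EE[t^+]<\infty$, and a.s.\ convergence when $\EE[(t^+)^4]<\infty$. This method cannot handle a non-integrable $t^+$. Theorem~\ref{thmLLN} removes every assumption on $t^+$, and allows forbidden vertices up to the percolation threshold. A related counting problem was raised by Lacoin \cite{Lacoin}; we do not consider it here.

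For non-negative times, shape theorems without moment conditions go back to Cox and Durrett \cite{CD} and Kesten \cite{Kesten}. Infinite times were treated by Garet and Marchand \cite{GM04}, by Mourrat \cite{Mourrat} for walks in a random potential, and by Cerf and Th\'eret \cite{CT}. Slightly negative times appear in the book of Smythe and Wierman \cite{SW} and in the work of Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS}. Theorem~\ref{thmshape} extends the statements of \cite{CT} to the whole region $\kappa>0$.

Our starting point is the main idea of \cite{CT}, itself inspired by \cite{GM10}. Moving each point to its anchor gives connections of linear cost, whatever the law of the times, and the cluster $\C$ only needs to be supercritical. We use these connections to join pieces of path lying in disjoint slabs, where self-avoidance is automatic, so that no path ever has to be repaired. We also borrow from two classical arguments. Cutting a path at its extremal points is due to Hammersley and Welsh \cite{HW}. We need a branching version of their decomposition, which controls where the pieces lie. The estimate on sums of disjoint pieces follows Kesten's proof of lower large deviations \cite[Sections 4 and 5]{Kesten}.

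\subsection{Useful results}

Let $D(x,y)$ be the graph distance between $x$ and $y$ in the set of open vertices.

\begin{thm}[Supercritical percolation]\label{thmperco}
There exist $c,C,A_0>0$ such that, for all $r\geq1$ and $x\in\ZZ^d$:
\begin{itemize}
\item[(i)] $\PP[\|\tilde0\|_1>r]\leq Ce^{-cr}$;
\item[(ii)] $\PP[\text{the open cluster of $0$ is finite and has diameter at least }r]\leq Ce^{-cr}$;
\item[(iii)] $\PP[r\leq D(0,x)<\infty]\leq Ce^{-cr}$ if $r\geq A_0\|x\|_1$;
\item[(iv)] with positive probability, an infinite open path starts at $0$ and stays in $[0,\infty[^d$.
\end{itemize}
\end{thm}

Points (i), (ii) and (iv) follow from the theorem of Grimmett and Marstrand \cite{GrM}; see \cite[Chapters 7 and 8]{Grimmett}. Point (iii) is due to Antal and Pisztora \cite{AP}. The first three points are collected in \cite[Section 1.3]{CT} for bond percolation. They hold equally for site percolation, which is the setting of \cite{Mourrat}.

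\begin{thm}[Martin \cite{Martin}]\label{thmMartin}
Let $(X_v)$ be non-negative and i.i.d., with $I=\int_0^\infty\PP[X_0>u]^{1/d}du<\infty$. Let $N_n$ be the largest weight of a connected set of $n$ vertices containing $0$. Then $N_n/n$ converges a.s.\ and in $L^1$ to a constant which is at most $c(d)I$.
\end{thm}

\subsection{Organization of the proofs}

In Sections~\ref{secup} and~\ref{seclow} we assume (H1) and $t\geq0$. We fix $s>0$ and we put
$$T_s(\gamma)=T(\gamma)-s|\gamma| .$$
In Section~\ref{secup} we define a time constant $\alpha(K,s)$ for the $T_s$-times of bridges whose length is at most $K$ times their span. We show that $\limsup G_n/n\leq s$ if $\alpha(K,s)<0$ for some $K$. In Section~\ref{seclow} we show that $\liminf G_n/n\geq s$ otherwise. This alternative gives Theorems~\ref{thmLLN}, \ref{thmL1} and~\ref{thmLD} in Section~\ref{secLLN}. Section~\ref{secshape} proves Theorem~\ref{thmshape}. The letters $c,C$ denote positive constants which do not depend on the scales $m,n,N$.

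\section{Bridges and the upper bound}\label{secup}

\subsection{Links}

We write $x(j)$ for the $j$-th coordinate of $x$. A \emph{bridge} in direction $e_1$ is a path from $x$ to $y$ such that $x(1)<z(1)\leq y(1)$ for each of its vertices $z\neq x$. Its \emph{span} is $y(1)-x(1)$. The $2d$ directions are defined in the same way, and $e_1$ is the default. A concatenation of bridges in the same direction is self-avoiding, and is again a bridge. A \emph{$K$-bridge} is a bridge whose length is at most $K$ times its span.

A \emph{right arm} of size $g$ at $z$ is an open path from $z$, contained in $z+[0,g]^d$, which ends on the hyperplane of first coordinate $z(1)+g$. A \emph{left arm} is defined likewise with $z-[0,g]^d$ and $z(1)-g$. By Theorem~\ref{thmperco}~(iv) and the symmetry between the coordinates, each arm exists with probability at least $c_0>0$, uniformly in $g$. A bridge from $x$ to $y$ is \emph{armed} if there is a left arm at $x$ and a right arm at $y+e_1$. A vertex $x$ is a \emph{gate} if there is a left arm at $x$ and a right arm at $x+e_1$. We put
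$$g_n=\lceil n^{1/(4d)}\rceil,\qquad u_n=\lceil\sqrt n\,\rceil,\qquad A=\lceil3A_0\rceil .$$
Both $g_n^2$ and $(g_n+1)^d$ are $O(n^{1/4})$.

For an integer $m$, let $r=\lceil(\log m)^2\rceil$ and $\Lambda=[-m^7,m^7]^d$. Let $\G_m$ be the event that:
\begin{itemize}
\item[(a)] $\|x-\tilde x\|_1\leq r$ for all $x\in\Lambda$;
\item[(b)] $\C$ is the only open cluster of diameter at least $r$ which meets $\Lambda$;
\item[(c)] $D(x,y)\leq Ar$ for all $x,y\in\C\cap\Lambda$ with $\|x-y\|_1\leq3r$;
\item[(d)] for all $z\in\Lambda$ and $\sqrt m\leq n\leq m^4$, one of the vertices $z+je_2$, $0\leq j\leq g_n^2$, is a gate of size $g_n$.
\end{itemize}
In (d), the multiples of $g_n+1$ give $g_n$ independent trials, each with success probability at least $c_0^2$. With Theorem~\ref{thmperco} and a union bound, we get $\PP[\G_m]\geq1-m^{-2}$ for large $m$.

\begin{lem}\label{lemlink}
There exists $C_0$, independent of $s$, such that the following holds on $\G_m$ for large $m$.
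\begin{itemize}
\item[(i)] If a path $\pi\subset[-2m^6,2m^6]^d$ has both ends in $\C$, then these ends are joined by an open path of length at most $A(|\pi|+r)$ which stays within distance $(A+1)r$ of $\pi$.
\item[(ii)] Let $x,y\in[-m^6,m^6]^d$ and $n,n'\in[\sqrt m,m^4]$, with $x(1)-y(1)>g_n+g_{n'}$. Suppose that there is a right arm of size $g_n$ at $y+e_1$ and a left arm of size $g_{n'}$ at $x$. Then there is a bridge from $y$ to $x$, all of whose vertices except possibly $y$ are open, of length at most
$$A\|x-y\|_1+C_0\max(n,n')^{1/4}.$$
\end{itemize}
\end{lem}

We call the bridge in (ii) a \emph{link}. Its $T_s$-time is at most $M$ times its length.

\begin{proof}
For (i), mark the ends of $\pi$ and every $r$-th vertex. By (a), the anchors of two consecutive marks are at distance at most $3r$. Join them by (c) and erase the loops.

For (ii), the tips $y'$ and $x'$ of the two arms belong to $\C$ by (b), and $y'(1)\leq x'(1)$. Apply (i) to a shortest lattice path from $y'$ to $x'$. For large $m$ we have $(A+1)r<\min(g_n,g_{n'})$. Hence the resulting open path and the two arms lie in the slab $\{y(1)<z(1)\leq x(1)\}$. Their union contains a path from $y+e_1$ to $x$, and we add $y$ in front of it. The bound on the length follows from (i), since an arm of size $g$ has at most $(g+1)^d$ vertices.
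\end{proof}

\subsection{A time constant for bridges}

Fix an integer $K\geq2A$. An \emph{$n$-core based at $z$} is a $K$-bridge, armed with size $g_n$, which starts at a vertex $z+u_ne_1+je_2$ with $0\leq j\leq g_n^2$, and ends on the hyperplane of first coordinate $z(1)+n-u_n$. We define
$$X_n(z)=\min\Big(MAn,\ \min\{T_s(\gamma):\gamma\text{ is an $n$-core based at }z\}\Big),\qquad\alpha_n=\frac{\EE[X_n(0)]}n .$$
We have $-sKn\leq X_n(z)\leq MAn$. For large $n$, the variable $X_n(z)$ depends only on the vertices $v$ such that $z(1)<v(1)\leq z(1)+n$.

We now define the \emph{exploration at scale $m$} from a point $z_0$. Given $z_{i-1}$, put $\xi_i=X_m(z_{i-1})$.
\begin{itemize}
\item If $\xi_i<MAm$, step $i$ is \emph{useful}. We select by a fixed rule a core of $T_s$-time $\xi_i$, and $z_i$ is its last vertex shifted by $u_me_1$.
\item Otherwise, $z_i=z_{i-1}+me_1$.
\end{itemize}
In both cases $z_i(1)=z_0(1)+im$ and $\|z_i-z_{i-1}\|_1\leq2Km$. Each step looks at a new slab, so the $\xi_i$ are i.i.d. Let $S_k=\xi_1+\dots+\xi_k$. Hoeffding's inequality gives
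\begin{equation}\label{eqH}
\PP\big[S_k>k(m\alpha_m+m^{7/8})\big]\leq\exp(-ckm^{-1/4}).
\end{equation}

Let $i<i'$ be consecutive useful steps. The vector from the end of the first core to the start of the second is $((i'-i-1)m+2u_m)e_1+je_2$, with $0\leq j\leq g_m^2$. On $\G_m$, as long as the exploration stays in $[-m^6,m^6]^d$, these cores are joined by a link $\lambda$ of length at most $A(i'-i-1)m+C\sqrt m$. The span of $\lambda$ is at least $2\sqrt m$, so by Lemma~\ref{lemlink} it is a $2A$-bridge for large $m$. Each step between $i$ and $i'$ has $\xi=MAm$, whence
\begin{equation}\label{eqlink}
T_s(\lambda)\leq\xi_{i+1}+\dots+\xi_{i'-1}+C\sqrt m .
\end{equation}

\begin{prop}\label{propalpha}
The variable $X_n(0)/n$ converges in probability to a constant $\alpha(K,s)=\lim_n\alpha_n$.
\end{prop}

\begin{proof}
Let $m$ be large and $m^2\leq n\leq m^4$. Run $k=\lfloor(n-4u_n)/m\rfloor$ steps of the exploration at scale $m$ from $z_0=2u_ne_1$. On $\G_m$, use (d) to choose two gates of size $g_n$. The first is $x=u_ne_1+je_2$. The second is $y=y^0+j'e_2$, where $y^0$ is $z_k$ with its first coordinate replaced by $n-u_n$. Join $x$, the selected cores in their order, and $y$ by links.

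The first and the last link have span at least $u_n$ and transversal displacement $O(n^{1/4})$, so they too are $2A$-bridges. They satisfy the analogue of \eqref{eqlink} with an error $C(u_n+m)$. If no step is useful, the same holds for the single link from $x$ to $y$. The concatenation is therefore an $n$-core based at $0$, and
$$X_n(0)\leq S_k+C(k\sqrt m+u_n+m).$$
We have $k\geq m/2$ and $km/n=1-O(1/m)$. By \eqref{eqH},
\begin{equation}\label{eqsub}
\PP\big[X_n(0)/n\leq\alpha_m+Cm^{-1/8}\big]\geq1-2m^{-2}.
\end{equation}
As $X_n(0)/n$ is bounded, $\alpha_n\leq\alpha_m+Cm^{-1/8}$ for $m^2\leq n\leq m^4$. Iterating along $m,m^2,m^4,\dots$ extends this inequality to all $n\geq m^2$, with a larger $C$. Thus $\limsup\alpha_n\leq\liminf\alpha_n$, and $\alpha_n$ has a limit $\alpha$.

Now \eqref{eqsub} with $m=\lfloor n^{1/3}\rfloor$ shows that $\EE[(X_n(0)/n-\alpha)^+]\to0$. The mean of $X_n(0)/n-\alpha$ also tends to $0$, so this variable tends to $0$ in $L^1$.
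\end{proof}

\subsection{From bridges to long paths}

\begin{prop}\label{propup}
If $\alpha=\alpha(K,s)<0$ for some $K$, then a.s.\ $\limsup_NG_N(x)/N\leq s$ for all $x\in\C_\infty$.
\end{prop}

\begin{proof}
For each $m$, run the exploration at scale $m$ from $0$. For large $m$, a step is useful with probability at least $1/2$, by Proposition~\ref{propalpha}. By \eqref{eqH} and the Borel--Cantelli lemma, a.s.\ the following three properties hold for all large $m$:
\begin{itemize}
\item $\G_m$ occurs;
\item $S_k\leq km\alpha/2$ for all $k\geq\sqrt m$;
\item among the first $m^3$ steps, any $\lceil\sqrt m\,\rceil$ consecutive ones include a useful step.
\end{itemize}

Let $x\in\C_\infty$, and fix a path $\pi$ of finite time from $x$ to a vertex of $\C$. Let $x'$ be the start of the first selected core. By Lemma~\ref{lemlink}~(i), applied to a shortest lattice path, the end of $\pi$ is joined to the tip of the left arm at $x'$ by an open path of length at most $Cm^{3/2}$. For large $m$, this path, $\pi$ and the arm all lie in $\{z(1)\leq x'(1)\}$. Since $t\geq0$, their union contains a path from $x$ to $x'$ of length at most $Cm^{3/2}$ and of time at most $T(\pi)+Cm^{3/2}$.

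For a useful step $k\leq m^3$, let $\Gamma_k$ be this path followed by the cores and links up to the core of step $k$. It is self-avoiding, and by \eqref{eqlink}
$$T_s(\Gamma_k)\leq T(\pi)+Cm^{3/2}+S_k+Ck\sqrt m .$$
Moreover $km-u_m-|x(1)|\leq|\Gamma_k|\leq Cm^{3/2}+Kkm$. The lengths of two consecutive paths $\Gamma_k$ differ by at most $Cm^{3/2}$.

Let $m^3\leq N<(m+1)^3$, and let $k$ be the first useful step with $|\Gamma_k|\geq N$. By the preceding bounds, $\sqrt m\leq k\leq m^3$ and $|\Gamma_k|\leq N+Cm^{3/2}$. Thus $S_k+Ck\sqrt m\leq0$. Keeping only the first $N$ steps of $\Gamma_k$, we obtain
$$G_N(x)\leq T(\Gamma_k)\leq s|\Gamma_k|+T(\pi)+Cm^{3/2}=sN+o(N).\qedhere$$
\end{proof}

\section{The lower bound}\label{seclow}

Throughout this section we suppose that $\alpha(K,s)\geq0$ for every $K\geq2A$.

\subsection{Fast bridges are rare}

\begin{prop}\label{proprare}
Let $\eps>0$. With probability tending to $1$ as $m\to\infty$, every bridge $\beta$ of length at most $2m$ starting in $[0,m[^d$, in any of the $2d$ directions, satisfies $T_s(\beta)>-\eps m$.
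\end{prop}

\begin{proof}
By symmetry we only consider the direction $e_1$. Call a bridge \emph{fast} if it violates the statement. The ends of a fast bridge may lie in dead ends of the open clusters, so we first show that arms can be added at a bounded cost in probability. All these arms have size $g_m$. Let $E_0$ be the event that a fast bridge exists. Let $E_1$ be the event that some fast bridge, with last vertex $y$, has a right arm at $y+e_1$. Let $E_2$ be the event that some fast bridge is armed.

On $E_0$, let $\tau$ be the least value of $y(1)$ over the last vertices $y$ of the fast bridges, and select such a $y$ by a fixed rule. The event $\{\tau=k\}$ and the selected vertex depend only on the times in $\{v(1)\leq k\}$. A right arm at $y+e_1$ depends only on the times in $\{v(1)>k\}$. Hence $\PP[E_1]\geq c_0\PP[E_0]$.

On $E_1$, let $\tau'$ be the largest value of $x(1)$ over the first vertices $x$ of the bridges realizing $E_1$, and select such an $x$. First vertices are not charged. So $\{\tau'=k\}$ and the selected vertex depend only on the times in $\{v(1)>k\}$, while a left arm at $x$ lies in $\{v(1)\leq k\}$. Hence $\PP[E_2]\geq c_0^2\PP[E_0]$.

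It remains to show that $\PP[E_2]\to0$. Let $0<\eta<1/10$ and $h=\lceil\eta m\rceil$. Suppose that $E_2\cap\G_m$ occurs, and let $\beta$ be an armed fast bridge from $x$ to $y$. Choose $z\in h\ZZ^d$ and $n\in h\NN$ such that
$$2h\leq x(1)-z(1)<3h,\qquad|x(j)-z(j)|\leq h\ \ (j\geq2),\qquad2h\leq z(1)+n-y(1)<3h .$$
For large $m$ we have $4h\leq n\leq3m$, and the number of possible pairs $(z,n)$ is bounded in terms of $\eta$ and $d$.

By (d), there is a gate $x'=z+u_ne_1+je_2$ of size $g_n$, with $0\leq j\leq g_n^2$. There is also a gate $y'$ of size $g_n$ with $y'(1)=z(1)+n-u_n$, at transversal distance at most $g_n^2$ from $y$. Link $x'$ to $x$ and $y$ to $y'$. For large $m$ these two links have total length at most $C_1h$, where $C_1$ depends only on $d$ and $A$. With $\beta$, they form an armed bridge of length at most $2m+C_1h$ and of span at least $3h$. It is an $n$-core based at $z$ if $K$ is large enough in terms of $\eta$. If $\eta$ was chosen small enough, then
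$$X_n(z)\leq-\eps m+MC_1h\leq-\eps m/2\leq-\eps n/6 .$$
Since $\alpha(K,s)\geq0$, Proposition~\ref{propalpha} and a union bound over $(z,n)$ give $\PP[E_2\cap\G_m]\to0$.
\end{proof}

\subsection{Cutting a path into bridges}

Let $\beta_1,\dots,\beta_k$ be paths and let $m\geq1$. Put $z_0=0$, and let $z_i\in\ZZ^d$ be such that $\beta_i$ starts in $mz_i+[0,m[^d$. We measure the cost of locating these paths by
$$H_m(\beta_1,\dots,\beta_k)=m\sum_{i=1}^k\log\big(3+\|z_i-z_{i-1}\|_\infty\big).$$
If $m$ is a power of $2$, we say that a bridge is of \emph{class} $m$ when its length lies in $[m,2m[$. Let $\rho=2^{-2d-1}$.

\begin{lem}\label{lemcut}
There exists $C_2=C_2(d)$ such that, for large $n$, every path of length $n$ starting in $[0,n[^d$ can be cut into consecutive pieces, called bridges and scraps, with the following properties.
\begin{itemize}
\item[(i)] Each bridge is a bridge in one of the $2d$ directions, of length at least $\rho n^{1/(4d)}$.
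\item[(ii)] The total length of the scraps is at most $C_2n^{3/4}$.
\item[(iii)] If $\boldsymbol\beta_m$ is the ordered list of the bridges of class $m$, then $\sum_mH_m(\boldsymbol\beta_m)\leq C_2n$.
\end{itemize}
\end{lem}

\begin{proof}
The \emph{$j$-extent} of a path is the difference between the largest and the smallest $j$-th coordinate of its vertices. We describe an operation on a subpath $\pi$. Let $L$ be its largest extent, attained in a direction $j$. If $L<n^{1/(4d)}$, then $\pi$ is a scrap.

Otherwise, let $a<b$ be the last times at which $\pi$ visits its two extreme levels in direction $j$. The part $\pi[a,b]$ is a bridge of span $L$, and we cut it out. We then cut further bridges on both sides.
\begin{itemize}
\item The part after $b$ starts at one of its extreme levels and never returns to it. If its $j$-extent exceeds $\rho L$, we cut it at its last visit to the opposite extreme level. This detaches a bridge of span larger than $\rho L$, and what remains has the same property. We repeat until the $j$-extent is at most $\rho L$.
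\item The part before $a$ ends at one of its extreme levels. If its $j$-extent exceeds $\rho L$, we cut it at its last visit to the opposite extreme level. The final portion is a bridge of span larger than $\rho L$, and what remains again ends at one of its extreme levels. We repeat until the $j$-extent is at most $\rho L$.
\end{itemize}
Thus $\pi$ consists of a left child, some consecutive bridges of length at least $\rho L$, and a right child. We apply the operation to the whole path, then to the children, and so on. Property (i) is clear.

Let $V(\pi)$ be the number of vertices of the smallest box containing $\pi$. For large $n$ we have $\rho L\geq1$. So passing to a child multiplies $V$ by at most $(\rho L+1)/(L+1)\leq2\rho=4^{-d}$. Initially $V\leq(n+1)^d$, hence every generation $k$ satisfies $2^k\leq\sqrt{n+1}$. There are thus at most $\sqrt{n+1}$ scraps, each of length at most $(n^{1/(4d)}+1)^d$. This proves (ii).

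For (iii), let $\beta,\beta'$ be two of the bridges. Let $\ell$ be the largest length of a bridge from $\beta$ to $\beta'$, both included. Let $\pi$ be the last subpath in the genealogy which contains both, and let $L$ be its largest extent. The bridges $\beta$ and $\beta'$ are not in the same child of $\pi$. So one of the bridges cut out of $\pi$ is $\beta$, is $\beta'$, or lies between them. Therefore $\ell\geq\rho L$, and the starting points of $\beta$ and $\beta'$ are at $\|\cdot\|_\infty$-distance at most $\ell/\rho$.

If $\beta,\beta'$ are consecutive in $\boldsymbol\beta_m$, the corresponding term of $H_m$ is thus at most $m\log(4+\ell/(\rho m))$. When $\ell<2m$, this is at most $C|\beta'|$. When $\ell\geq2m$, we assign the term to a bridge of length $\ell$ lying strictly between $\beta$ and $\beta'$. A bridge of length $\ell$ receives at most one term from each class $m\leq\ell$, hence a total of at most
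$$\sum_{m=2^i\leq\ell}m\log\Big(4+\frac\ell{\rho m}\Big)\leq C\ell .$$
Finally, the first terms of the sums $H_m$ add up to at most $\sum_{m=2^i\leq n}m\log(4+2n/m)\leq Cn$. The lengths of the bridges add up to at most $n$, and (iii) follows.
\end{proof}

\subsection{Lower large deviations}

We say that paths are \emph{disjoint} if no vertex is charged in two of them. Fix $q=q(d)$ such that $\sum_{z\in\ZZ^d}(3+\|z\|_\infty)^{-q}\leq1/4$.

\begin{lem}\label{lemsum}
Let $\eps>0$, and let $\A$ be a translation invariant family of paths of length at most $2m$. Suppose that
\begin{equation}\label{eqcrit}
\PP\big[\exists\gamma\in\A\text{ starting in }[0,m[^d\text{ with }T_s(\gamma)\leq-\eps m\big]\leq e^{-2sq/\eps}.
\end{equation}
Let $R$ be the supremum, over $k\geq0$ and disjoint paths $\beta_1,\dots,\beta_k\in\A$, of
$$-\sum_{i=1}^kT_s(\beta_i)-2\eps H_m(\beta_1,\dots,\beta_k).$$
Then $\PP[R\geq b]\leq2\exp(-qb/(\eps m))$ for all $b\geq0$.
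\end{lem}

\begin{proof}
Let $\theta=q/(\eps m)$. Let $\A_z$ be the set of the paths of $\A$ starting in $mz+[0,m[^d$, and let $Y=\max_{\gamma\in\A_0}e^{-\theta T_s(\gamma)}$. Since $T_s\geq-2sm$ on $\A$, condition \eqref{eqcrit} gives $\EE[Y]\leq e^q+1\leq2e^q$. We claim that, for all $z_1,\dots,z_k$,
\begin{equation}\label{eqBK}
\EE\Big[\max_{\beta_i\in\A_{z_i}\text{ disjoint}}\ \prod_{i=1}^ke^{-\theta T_s(\beta_i)}\Big]\leq\EE[Y]^k .
\end{equation}
This is a form of the van den Berg--Kesten inequality, and we recall the argument. Write $w(v)=e^{-\theta(t(v)-s)}$, and let $w^1,\dots,w^k$ be independent copies of this field. One vertex at a time, we let the $i$-th path use $w^i(v)$ instead of $w(v)$. Given all the other variables, disjointness implies that the maximum changes from $\max(b_0,b_1w(v),\dots,b_kw(v))$ to $\max(b_0,b_1w^1(v),\dots,b_kw^k(v))$, for some $b_i\geq0$. Keeping only the largest of $b_1,\dots,b_k$ shows that the expectation does not decrease. When all the relevant vertices have been treated, we drop the disjointness condition, and the expectation factorizes. This proves \eqref{eqBK}.

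Since $(3+\|z\|_\infty)^{-q}\leq e^{-q}$, summing over $k$ and $z_1,\dots,z_k$ gives
$$\EE[e^{\theta R}]\leq\sum_{k\geq0}\Big(2e^q\sum_{z\in\ZZ^d}(3+\|z\|_\infty)^{-2q}\Big)^k\leq\sum_{k\geq0}2^{-k}=2 .$$
Markov's inequality concludes the proof.
\end{proof}

\begin{prop}\label{proplow}
For every $\eps>0$ there exist $c,C>0$ such that $\PP[G_N(0)\leq(s-\eps)N]\leq Ce^{-cN}$ for all $N$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lemsum} twice. Let
$$W_n=\max\{-T_s(\gamma)\,:\,|\gamma|=n,\ \gamma_0\in[0,n[^d\}.$$
We first show that $\PP[W_n\geq\eps'n]\to0$ for every $\eps'>0$.

Let $\eps,B>0$. Let $R_m$ be the variable of Lemma~\ref{lemsum} for the family of all bridges of length at most $2m$. Let $\mathcal D_n$ be the set of the powers of $2$ in $[\rho n^{1/(4d)}/2,n]$. By Proposition~\ref{proprare}, if $n$ is large, \eqref{eqcrit} holds for every $m\in\mathcal D_n$. The pieces of a path are disjoint, so Lemma~\ref{lemcut} gives
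$$W_n\leq sC_2n^{3/4}+2\eps C_2n+\sum_{m\in\mathcal D_n}R_m .$$
By Lemma~\ref{lemsum},
$$\PP\big[\exists m\in\mathcal D_n:R_m\geq\eps B\sqrt{nm}\,\big]\leq2\sum_{i\geq0}\exp(-qB2^{i/2})=:\varphi(B).$$
Since $\sum_{m\in\mathcal D_n}\sqrt{nm}\leq4n$, we obtain
$$\limsup_{n\to\infty}\PP\big[W_n\geq(1+2C_2+4B)\eps n\big]\leq\varphi(B).$$
For a given $B$, we choose $\eps$ so that $(1+2C_2+4B)\eps\leq\eps'$. As $\varphi(B)\to0$ when $B\to\infty$, the first claim follows.

Now fix $\eps>0$. By the first claim there is an $m$ for which the family of all paths of length $m$ satisfies \eqref{eqcrit}. Let $R$ be the corresponding variable. Cut a path $\gamma$ of length $N$ starting at $0$ into $\lfloor N/m\rfloor$ pieces of length $m$ and a shorter remainder. For these pieces $\|z_i-z_{i-1}\|_\infty\leq1$, so $H_m\leq N\log4$, and
$$-T_s(\gamma)\leq sm+3\eps N+R .$$
Hence $\PP[G_N(0)\leq(s-5\eps)N]\leq\PP[R\geq\eps N]\leq2e^{-qN/m}$ as soon as $\eps N\geq sm$. Since $\eps$ is arbitrary, the proposition is proved.
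\end{proof}

\section{Law of large numbers}\label{secLLN}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorems \ref{thmLLN} and \ref{thmLD}]
Suppose first that $t\geq0$. We define
$$\kappa=\sup\{s>0\,:\,\alpha(K,s)\geq0\text{ for all }K\geq2A\},\qquad\sup\emptyset=0 .$$
For $s$ in this set, Proposition~\ref{proplow} and the Borel--Cantelli lemma give $\liminf G_n(x)/n\geq s$ a.s., for all $x$. Every $x\in\C$ is the start of an infinite open path, so $G_n(x)\leq Mn$ and $\kappa\leq M$. For $s>\kappa$, Proposition~\ref{propup} gives $\limsup G_n(x)/n\leq s$ a.s., for all $x\in\C_\infty$. This proves Theorem~\ref{thmLLN} for $t\geq0$, and Theorem~\ref{thmLD} follows from Proposition~\ref{proplow}. Adding a constant $L$ to all the times adds $Ln$ to $G_n$. Both theorems therefore hold when $t$ is bounded from below.

In the general case, let $G_n^L$ and $\kappa_L$ correspond to the times $\max(t(v),-L)$. Let $N^L_n(x)$ be the variable of Theorem~\ref{thmMartin}, centred at $x$, for the weights $(-t(v)-L)^+$. Then
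$$G_n^L(x)-N^L_{n+1}(x)\leq G_n(x)\leq G_n^L(x).$$
Thus a.s., for all $x\in\C_\infty$ and $L\in\NN$, the limit points of $G_n(x)/n$ lie in $[\kappa_L-\delta_L,\kappa_L]$, where
$$\delta_L=c(d)\int_L^\infty\PP[t<-u]^{1/d}du .$$
By (H2), $\delta_L\to0$. Hence $G_n(x)/n$ converges to the finite constant $\kappa=\lim_L\kappa_L$.
\end{proof}

\subsection{Convergence in mean}

\begin{proof}[Proof of Theorem \ref{thmL1}]
Every path from $0$ visits a neighbour of $0$, so
$$G_n(0)\geq\min_{\|v\|_1=1}t(v)^+-N^0_{n+1}(0).$$
By Theorem~\ref{thmMartin}, the variables $N^0_{n+1}(0)/n$ are uniformly integrable. This proves that the condition is necessary, and that the negative parts of $G_n(0)/n$ are uniformly integrable.

Let $W$ be the least value of $\sum_{i\geq1}t(\gamma_i)^+$ over the paths $\gamma$ from $0$ to $\C$. Following such a path and then an infinite open path, and erasing loops, we get $G_n(0)\leq W+Mn$. It remains to prove that $\EE[W]<\infty$ under the moment condition.

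Let $J$ be the least positive integer such that $\|y-\tilde y\|_1<J/2$ for the $2d$ points $y=\pm Je_j$. By Theorem~\ref{thmperco}~(i), $J$ has an exponential tail. For each such $y$, follow the axis from $0$ to $y$, then a shortest path to $\tilde y$, and erase loops. We obtain $2d$ disjoint paths from $0$ to $\C$, of length at most $2J$.

These paths are determined by the set $\mathcal O$ of open vertices. Given $\mathcal O$, the times are independent, and $\PP[t(v)>u\,|\,\mathcal O]\leq C\,\PP[t>u]$ for $u\geq M$. If $W>2Ju$, each of the $2d$ paths contains a vertex of time larger than $u$. Thus
$$\PP[W>2Ju\,|\,\mathcal O]\leq\big(2JC\,\PP[t>u]\big)^{2d},\qquad u\geq M .$$
Integrating gives $\EE[W\,|\,\mathcal O]\leq C'J^{2d+1}\big(1+\EE[\min(t_1^+,\dots,t_{2d}^+)]\big)$, which is integrable.
\end{proof}

\section{Shape theorem}\label{secshape}

We suppose here that $t\geq-L$ for some $L>0$, and that $\kappa>0$. The times $T(x,y)$ do not satisfy the triangle inequality, because an erased loop may have a negative time. The defect is controlled by
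$$\Delta(x)=\sup\{-T(\gamma):\gamma_0=x\}\geq0 .$$
A path of time at most $-u$ has at least $u/L$ steps. By Theorem~\ref{thmLD},
\begin{equation}\label{eqDelta}
\PP[\Delta(x)>u]\leq\sum_{n\geq u/L}\PP[G_n(x)\leq0]\leq Ce^{-cu}.
\end{equation}

\begin{lem}\label{lemtri}
For all $x,y,z$, we have $-\Delta(x)\leq T(x,z)\leq T(x,y)+T(y,z)+2\Delta(y)+L$.
\end{lem}

\begin{proof}
The first inequality is clear. Let $\gamma$ be a path from $x$ to $y$ and $\gamma'$ a path from $y$ to $z$, both of finite time. Let $v$ be the first vertex of $\gamma$ which lies on $\gamma'$. Following $\gamma$ up to $v$ and then $\gamma'$ gives a path from $x$ to $z$. The discarded part of $\gamma'$ starts at $y$, so its time is at least $-\Delta(y)$. If $v\neq y$, the time of the discarded part of $\gamma$ is $t(y)$ plus the time of a path starting at $y$, obtained by reversing it and stopping just before $v$. This is at least $-L-\Delta(y)$.
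\end{proof}

\begin{proof}[Proof of Theorem \ref{thmshape}]
With Lemma~\ref{lemtri} in hand, we can follow the scheme of \cite{CT}. Put
$$U(x,y)=T(\tilde x,\tilde y)+2\Delta(\tilde y)+L .$$
By Lemma~\ref{lemtri}, $U(x,z)\leq U(x,y)+U(y,z)$. Moreover $-\Delta(\tilde x)\leq T(\tilde x,\tilde y)\leq MD(\tilde x,\tilde y)$. We use Theorem~\ref{thmperco}~(i) to place the anchors within distance $cu$ of $x$ and $y$, and we sum \eqref{eqDelta} and Theorem~\ref{thmperco}~(iii) over their possible positions. This shows that $\Delta(\tilde x)$ has an exponential tail and that, for some $C_3$,
\begin{equation}\label{eqU}
\PP[|U(x,y)|\geq u]\leq Ce^{-cu}\qquad\text{for }u\geq C_3\|x-y\|_1 .
\end{equation}
In particular $U(0,x)-T(\tilde0,\tilde x)=o(\|x\|_1)$ a.s.

By Kingman's theorem, $U(0,nx)/n$ converges a.s.\ and in $L^1$ to a constant $\mu(x)$, for each $x\in\ZZ^d$. The function $\mu$ is subadditive, positively homogeneous and bounded by $C\|\cdot\|_1$, so it extends continuously to $\RR^d$. It is even, because $|T(a,b)-T(b,a)|\leq M+L$ for $a,b\in\C$. Theorem~\ref{thmLLN}, applied at $\tilde0$, gives $\mu\geq\kappa\|\cdot\|_1$. Hence $\mu$ is a norm.

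Let $\eps>0$. There is a finite set $V\subset\ZZ^d$ such that every $x$ of large norm is within $\eps\|x\|_1$ of some $y=nv$, with $v\in V$ and $n\in\NN$. By \eqref{eqU} and the Borel--Cantelli lemma, a.s.\ for all large $x$ and all such $y$, both $|U(x,y)|$ and $|U(y,x)|$ are at most $C_3\eps\|x\|_1$. By subadditivity, so is $|U(0,x)-U(0,y)|$. The convergence along the finitely many directions of $V$ now gives (i).

For $x\in\C_\infty$, the variable
$$Y(x)=|T(x,\tilde x)|+|T(\tilde x,x)|+2\Delta(x)+2\Delta(\tilde x)+2L$$
is finite. Suppose that $0\in\C_\infty$. Lemma~\ref{lemtri} gives
$$|T(0,x)-T(\tilde0,\tilde x)|\leq Y(0)+Y(x),\qquad x\in\C_\infty .$$
Let $B_u=\{x:T(0,x)\leq u\}$. This set is contained in $\C_\infty$ and, by Theorem~\ref{thmLLN}, in $[-Cu,Cu]^d$ for large $u$. Let $\eps>0$. By (i), for large $u$, every $x$ in the symmetric difference of $B_u$ and $u\B\cap\C_\infty$ satisfies $|\mu(x)-u|\leq\eps u$ or $Y(x)\geq\eps u/2$. There are $O(\eps u^d)$ points of the first kind. By the ergodic theorem, for each $J$, the points of the second kind have upper density at most $\PP[0\in\C_\infty,\,Y(0)\geq J]$ in $[-Cu,Cu]^d$. This bound tends to $0$ as $J\to\infty$. The symmetric difference therefore has $o(u^d)$ points.

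Finally, the ergodic theorem shows that $\C_\infty$ a.s.\ has density $\PP[0\in\C_\infty]$ in the dilates of every box with rational corners. So $u^{-d}\sum_{x\in u\B\cap\C_\infty}\delta_{x/u}$ converges to the limit announced in (ii), and the proof is complete.
\end{proof}

\end{document}
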